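\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{The}{Theorem}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Lem}[The]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[The]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\ran}{Ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title{A short proof of the minimax principle for forms with a gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $B$ be a self-adjoint operator representing a symmetric sesquilinear form which need not be semibounded. We give a short proof of the minimax principle of Morozov and M\"uller for the eigenvalues of $B$ in a gap of its essential spectrum. The difficult inequality follows from the spectral theorem for $B$ and a single trial vector. No Schur complement is constructed and no form is closed. The proof therefore works under weaker hypotheses, and it avoids a closability problem in the original argument. We also recover the two minimax formulae for Coulomb--Dirac operators.
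\end{abstract}

\section{Introduction and main results}

\subsection{General discussion}

The bound state energies of a relativistic electron in a Coulomb field lie between two half-lines of essential spectrum, where the Rayleigh--Ritz method does not apply. Talman \cite{Talman} and Datta and Devaiah \cite{DD} suggested maximising the Rayleigh quotient over the lower spinor components and then minimising over the upper ones. Esteban and S\'er\'e \cite{ES} used the spectral subspaces of the free Dirac operator in the same way.

Abstract theorems of this type go back to Griesemer and Siedentop \cite{GS} and Griesemer, Lewis and Siedentop \cite{GLS}; see also Seelmann \cite{Seelmann}. The proof in \cite{GLS} is short, but it assumes a quantitative bound relating the chosen decomposition to the spectral projectors of the operator under study. Dolbeault, Esteban and S\'er\'e \cite{DES} worked instead with a variational gap condition, which is (iii) below. Morozov and M\"uller \cite{MM} formulated the principle under this condition for form perturbations. Their theorem is the subject of this note.

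The proofs known to us under the gap condition \cite{DES,MM,SST,DEScor,DES23} share one scheme. The negative component is eliminated by solving a maximisation problem in a completed space. The resulting Schur complement is realised as a self-adjoint operator in an auxiliary Hilbert space, and its dependence on the energy is estimated. The classical minimax principle is applied to this operator, and its spectral information is then transferred to the original one.

This scheme requires several closability properties. Schimmer, Solovej and Tokus \cite{SST} noticed that they had not been established in \cite{DES}, and the problem was solved in operator settings in \cite{SST,DEScor,DES23}. In the introduction of \cite{DES23} it is observed that \cite{MM} seems to have the same problem, and it is left open whether the method of \cite{DES23} can remove it without extra assumptions. Remark~\ref{example} below shows that closability can indeed fail under the hypotheses of \cite{MM}.

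Our proof uses none of the steps of this scheme. Let $s$ be the form of $B$, and let $s_u:=s-u\langle\cdot,\cdot\rangle$. For real $t$ in the resolvent set, the bounded operator $M=(B-u)(B-t)^{-1}$ satisfies
\[
 s_t[Mx,y]=s_u[x,y].
\]
If $B$ has too few eigenvalues between $t$ and $u$, then $M$ turns a suitable trial vector at the level $u$ into a trial vector at the lower level $t$, and this contradicts the gap condition. Only approximate maximisers are needed, so we never leave the domain of $s$.

Some ingredients come from earlier work. The easy inequality, Lemma~\ref{upper}, is due to Griesemer and Siedentop \cite{GS}. Maximising $s_u$ over the negative component is the starting point of \cite{DES}. The closest argument we know is the remark following Theorem~1 of \cite{SST}, where an approximate maximiser is used to derive Krein's gap inequality for a symmetric operator; this concerns the first level only. Detecting spectrum by the sign of a function of $B$ is familiar from eigenvalue enclosures of Lehmann type, see e.g.\ \cite{ZM}.

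The results are stated in Subsections~\ref{abstract subsection} and~\ref{Dirac subsection}. Section~\ref{form section} recalls the setting of \cite{MM}. The whole proof of the minimax principle is in Section~\ref{proof section}, which does not depend on Section~\ref{form section}. Dirac operators are treated in Section~\ref{Dirac section}.

Inner products and sesquilinear forms are linear in the second argument, and $s[x]:=s[x,x]$. We write $D(B)$ for the domain of a self-adjoint operator $B$ and $P_B(\cdot)$ for its spectral measure. We use the conventions $\inf\emptyset=\infty$ and $\sup\emptyset=-\infty$.

\subsection{The abstract minimax principle}\label{abstract subsection}

Let $B$ be a self-adjoint operator in a complex Hilbert space $\mathfrak H$, and let $s$ be a symmetric sesquilinear form on a subspace $\mathfrak D\subset\mathfrak H$. We say that $B$ \emph{represents} $s$ if
\begin{equation}\label{represents}
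 D(B)\subset\mathfrak D\quad\text{and}\quad s[x,y]=\langle Bx,y\rangle\quad\text{for all }x\in D(B),\ y\in\mathfrak D.
\end{equation}

\begin{The}\label{main}
Let $B$ represent $s$, and let $\Lambda_\pm$ be orthogonal projectors in $\mathfrak H$ with $\Lambda_++\Lambda_-=1$. Suppose that
\begin{align*}
 \textup{(i)}&\quad \mathfrak D_\pm:=\Lambda_\pm\mathfrak D\subset\mathfrak D;\\
 \textup{(ii)}&\quad a:=\sup_{y\in\mathfrak D_-\setminus\{0\}}\frac{s[y]}{\|y\|^2}<\infty;\\
 \textup{(iii)}&\quad \lambda_1>a,\quad\text{where}\quad
 \lambda_k:=\inf_{\substack{\mathfrak V\textup{ subspace of }\mathfrak D_+\\ \dim\mathfrak V=k}}\ \sup_{x\in(\mathfrak V\oplus\mathfrak D_-)\setminus\{0\}}\frac{s[x]}{\|x\|^2}.
\end{align*}
Then $B$ has no spectrum in $(a,\lambda_1)$. Put $b:=\inf\big(\sigma_{\mathrm{ess}}(B)\cap(a,\infty)\big)$, and list the eigenvalues of $B$ in $(a,b)$ with multiplicity as $\mu_1\leqslant\mu_2\leqslant\dots$, setting $\mu_k:=b$ if there are fewer than $k$ of them. Then
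\[
 \lambda_k=\mu_k\quad\text{for every }k\in\mathbb N.
\]
\end{The}

If $v$ is a form perturbation of $q$, the operator associated with $q+v$ is by definition the self-adjoint operator which represents $q+v$ on the domain $D[q]$ of $q$; see Section~\ref{form section}. The main theorem of \cite{MM} is thus a special case:

\begin{Cor}[{\cite[Theorem~2]{MM}}]\label{MM theorem}
Let $v$ be a form perturbation of $q$, and let $B$ be the associated operator. If \textup{(i)--(iii)} hold for $s=q+v$ and $\mathfrak D=D[q]$, then $\lambda_k=\mu_k$ for every $k\in\mathbb N$.
\end{Cor}

\subsection{Application to Dirac operators}\label{Dirac subsection}

Let $h_0$ be the form of the free Dirac operator $H_0$ (see the Appendix) on $\mathfrak D:=\mathsf H^{1/2}(\mathbb R^3,\mathbb C^4)$. Let $v$ be the form of a measurable Hermitian $4\times4$ matrix function $V$ such that, for some $\nu\in[0,1)$,
\[
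 -\nu/|\mathbf r|\leqslant V(\mathbf r)\leqslant0\quad\text{for almost every }\mathbf r\in\mathbb R^3.
\]
By results of Nenciu \cite{Nenciu} (see also \cite{Mueller}), $h_0+v$ is represented by a unique self-adjoint operator $H$, and $\sigma_{\mathrm{ess}}(H)=\mathbb R\setminus(-1,1)$. Let $T_+$ and $T_-$ project onto the upper and the lower two spinor components, and let $P_+:=P_{H_0}\big([1,\infty)\big)$ and $P_-:=1-P_+$.

\begin{The}\label{Dirac}
Let either $\Lambda_\pm=T_\pm$ or $\Lambda_\pm=P_\pm$. Then the level $\lambda_k$ of $s=h_0+v$ equals the $k$th lowest eigenvalue of $H$ in $(-1,1)$, counted with multiplicity. It equals $1$ if there are fewer than $k$ such eigenvalues.
\end{The}

This statement is not new. It appears in \cite{MM}, with $\nu\leqslant2/(2/\pi+\pi/2)$ in the case of $T_\pm$. M\"uller \cite{Mueller} deduced it for all $\nu<1$ from Corollary~\ref{MM theorem}. For a different approach see Esteban, Lewin and S\'er\'e \cite{ELS}.

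\section{Form perturbations}\label{form section}

We recall the definition used in \cite{MM}, which adapts that of \cite{Nenciu}. Let $q$ be a densely defined symmetric form, and let $v$ be a symmetric form whose domain contains $D[q]$. Then $v$ is a \emph{form perturbation} of $q$ if there are orthogonal projectors $P_\pm$ with $P_++P_-=1$ and the following properties.
\begin{enumerate}
\item The spaces $P_\pm D[q]$ lie in $D[q]$ and are $q$-orthogonal. The form $q$ is positive definite on $P_+D[q]$ and non-positive on $P_-D[q]$.
\item For $\alpha>0$ the inner product
\[
 \langle x,y\rangle_\alpha:=q[P_+x,P_+y]-q[P_-x,P_-y]+\alpha\langle x,y\rangle
\]
makes $D[q]$ a Hilbert space $\mathfrak Q_\alpha$.
\item On $D[q]$ one has $v[x,y]=\langle V_\alpha x,y\rangle_\alpha$, with $V_\alpha$ bounded in $\mathfrak Q_\alpha$.
\item With $U:=P_+-P_-$, the operator $U+V_\alpha$ is boundedly invertible in $\mathfrak Q_\alpha$ for large $\alpha$.
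\end{enumerate}

In this situation exactly one self-adjoint operator represents $s=q+v$ on $D[q]$. This is Nenciu's result \cite[Theorem~2.1]{Nenciu}, and we include the argument for completeness. Let $J:\mathfrak Q_\alpha\to\mathfrak H$ be the embedding, with $\alpha$ large. Then $G:=J(U+V_\alpha)^{-1}J^*$ is bounded, self-adjoint and injective. Since
\[
 \langle(U+V_\alpha)x,y\rangle_\alpha=s[x,y]+\alpha\langle Ux,y\rangle,
\]
the self-adjoint operator $B:=G^{-1}-\alpha U$ satisfies \eqref{represents}. If a self-adjoint $B'$ does too, then the symmetry of $s$ gives $B'\subset B^*=B$, so $B'=B$.

\begin{Rem}\label{example}
The proof in \cite{MM} regards the completion of $\mathfrak D_-$ in the norm $\big((a+1)\|y\|^2-s[y]\big)^{1/2}$ as a subspace of $\mathfrak H$. This requires $-s$ to be closable on $\mathfrak D_-$, which does not follow from the hypotheses. Take $\mathfrak H=\mathsf L^2(\mathbb R)^2$, $D[q]=\mathsf H^1(\mathbb R)^2$ and
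\[
 q[(\varphi,\psi)]=2\re\langle\varphi,\psi\rangle_{\mathsf H^1},\qquad v[(\varphi,\psi)]=-|\psi(0)|^2.
\]
If $P_\pm$ project onto $\{\psi=\pm\varphi\}$, then $\|x\|_\alpha^2=\|x\|_{\mathsf H^1}^2+\alpha\|x\|^2$. From $|\psi(0)|^2\leqslant\frac12\|\psi\|_{\mathsf H^1}^2$ we get $\|V_\alpha\|\leqslant\frac12$, so $v$ is a form perturbation of $q$. Let $\Lambda_+$ and $\Lambda_-$ project onto the first and second component. Then $a=0$, and the choice $\psi=\varphi$ gives $\lambda_1\geqslant\frac34$. Thus (i)--(iii) hold. But on $\mathfrak D_-$ the form $-s$ is $|\psi(0)|^2$, which is not closable in $\mathsf L^2(\mathbb R)$.
\end{Rem}

\section{Proof of the abstract minimax principle}\label{proof section}

For $u\in\mathbb R$ put $s_u[x,y]:=s[x,y]-u\langle x,y\rangle$. About $a$ we shall use only that it is a real number below $\lambda_1$ with
\begin{equation}\label{negative}
 s_a[y]\leqslant0\quad\text{for all }y\in\mathfrak D_-.
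\end{equation}
(If $\mathfrak D_-=\{0\}$, then $a=-\infty$ and $B\geqslant\lambda_1$. In that case we replace $a$ by any real number below $\lambda_1$, which changes neither $b$ nor $\mu_k$.) For $u>a$ let
\[
 E_u:=P_B\big((a,u]\big),\qquad N(u):=\dim\ran E_u.
\]

We use the following observation twice.
\begin{itemize}
\item[$(*)$] If $\mathfrak W\subset\mathfrak D$ is a $k$-dimensional subspace, $\mathfrak W\cap\mathfrak D_-=\{0\}$, and $s_u\leqslant0$ on $\mathfrak W+\mathfrak D_-$, then $\lambda_k\leqslant u$.
\end{itemize}
Indeed, $\mathfrak V:=\Lambda_+\mathfrak W$ then has dimension $k$, and $\mathfrak V\oplus\mathfrak D_-=\mathfrak W+\mathfrak D_-$.

\begin{Lem}\label{upper}
If $u>a$ and $N(u)\geqslant k$, then $\lambda_k\leqslant u$.
\end{Lem}

\begin{proof}
Take a $k$-dimensional subspace $\mathfrak W\subset\ran E_u\subset D(B)$. The form $s_a$ is positive definite on $\mathfrak W$, so $\mathfrak W\cap\mathfrak D_-=\{0\}$. Let $w\in\mathfrak W$, $y\in\mathfrak D_-$ and $f:=(B-u)w$. By \eqref{represents} and \eqref{negative},
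\begin{align*}
 s_u[w+y]&\leqslant\langle f,w\rangle+2\|f\|\|y\|-(u-a)\|y\|^2\\
 &\leqslant\langle f,w\rangle+\frac{\|f\|^2}{u-a}
 =\frac{\langle(B-u)w,(B-a)w\rangle}{u-a}\leqslant0,
\end{align*}
because $(\lambda-u)(\lambda-a)\leqslant0$ for $\lambda\in(a,u]$. Now apply $(*)$.
\end{proof}

In particular, $N$ vanishes on $(a,\lambda_1)$, so $B$ has no spectrum in this interval.

\begin{Lem}\label{lower}
If $\lambda_k<u$, then $N(u)\geqslant k$.
\end{Lem}

\begin{proof}
Suppose that $N(u)<k$, and fix $t\in(a,\lambda_1)$. We shall derive the contradiction $\lambda_1\leqslant t$. Since $\lambda_1\leqslant\lambda_k<u$, we can write $t=\theta u+(1-\theta)a$ with $0<\theta<1$. By \eqref{negative},
\begin{equation}\label{convex}
 s_t[y]=\theta s_u[y]+(1-\theta)s_a[y]\leqslant\theta s_u[y]\quad\text{for all }y\in\mathfrak D_-.
\end{equation}

\emph{Step 1: a trial vector at the level $u$.}
As $\lambda_k<u$, there are $\delta>0$ and orthonormal vectors $e_1,\dots,e_k\in\mathfrak D_+$ such that
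\[
 s_u\leqslant-\delta\|\cdot\|^2\quad\text{on }\Span\{e_1,\dots,e_k\}\oplus\mathfrak D_-.
\]
Fix $0<\varepsilon<\theta\delta/k$. On $e_j+\mathfrak D_-$ the form $s_u$ is bounded above, so it comes within $\varepsilon$ of its supremum at some $x_j\in e_j+\mathfrak D_-$. This means that
\begin{equation}\label{almost j}
 2\re s_u[x_j,y]+s_u[y]\leqslant\varepsilon\quad\text{for all }y\in\mathfrak D_-.
\end{equation}
Since $N(u)<k$, some combination $x=\sum_jc_jx_j$ with $\sum_j|c_j|^2=1$ satisfies $E_ux=0$. We have $\|x\|\geqslant\|\Lambda_+x\|=1$, so $s_u[x]\leqslant-\delta$. Replacing $y$ by $\overline{c_j}\,y$ in \eqref{almost j} and summing over $j$ gives
\begin{equation}\label{almost}
 2\re s_u[x,y]+s_u[y]\leqslant k\varepsilon\quad\text{for all }y\in\mathfrak D_-.
\end{equation}

\emph{Step 2: passage to the level $t$.}
As $t$ is in the resolvent set of $B$, we may define
\[
 z:=(B-u)(B-t)^{-1}x=x-(u-t)(B-t)^{-1}x.
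\]
By \eqref{represents}, $z\in\mathfrak D$ and
\begin{equation}\label{shift}
 s_t[z,y]=s_t[x,y]-(u-t)\langle x,y\rangle=s_u[x,y]\quad\text{for all }y\in\mathfrak D.
\end{equation}
The function $(\lambda-u)/(\lambda-t)$ is positive outside $(a,u]$, and $E_ux=0$. Hence $\langle x,z\rangle\geqslant0$. Using \eqref{shift} first with $y=z$ and then with $y=x$, we find
\begin{equation}\label{diagonal}
\begin{split}
 s_t[z]=s_u[x,z]&=s_t[x,z]-(u-t)\langle x,z\rangle\\
 &=s_u[x]-(u-t)\langle x,z\rangle\leqslant-\delta.
\end{split}
\end{equation}
For every $y\in\mathfrak D_-$, relations \eqref{diagonal}, \eqref{shift}, \eqref{convex} and \eqref{almost} now give
\begin{align*}
 s_t[z+y]&\leqslant-\delta+2\re s_u[x,y]+\theta s_u[y]\\
 &=-\delta+\theta^{-1}\big(2\re s_u[x,\theta y]+s_u[\theta y]\big)
 \leqslant-\delta+k\varepsilon/\theta<0.
\end{align*}
In particular $z\notin\mathfrak D_-$, since otherwise we could take $y=-z$. By homogeneity and \eqref{negative}, $s_t\leqslant0$ on $\mathbb Cz+\mathfrak D_-$. Thus $(*)$ yields $\lambda_1\leqslant t$.
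\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The two lemmas show that
\[
 \lambda_k=\inf\{u>a:N(u)\geqslant k\}.
\]
We have seen that $B$ has no spectrum in $(a,\lambda_1)$. Hence for $a<u<b$ the number $N(u)$ is finite and counts the eigenvalues in $(a,u]$ with multiplicity. For $u>b$ it is infinite. The infimum is therefore $\mu_k$.
\end{proof}

\section{Application to Dirac operators: proof}\label{Dirac section}

We deduce Theorem~\ref{Dirac} from Theorem~\ref{main}. For both choices of $\Lambda_\pm$, condition (i) is clear, and $V\leqslant0$ gives $a\leqslant-1$. It suffices to find a subspace $\mathfrak L\subset\mathfrak D$ with
\begin{equation}\label{L}
 h_0+v\geqslant0\ \text{ on }\mathfrak L,\qquad T_+\mathfrak L=T_+\mathfrak D,\qquad P_+\mathfrak L=P_+\mathfrak D.
\end{equation}
Indeed, \eqref{L} implies $\lambda_1\geqslant0$, so (iii) holds. Since $-1\in\sigma(H)$ and $(a,\lambda_1)$ contains no spectrum, we then have $a=-1$ and $b=1$.

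The idea of using one such subspace for both decompositions is due to M\"uller \cite{Mueller}, who constructs it in momentum space. We work in position space and use the sign of the spin--orbit operator, as in the proof of the Hardy--Dirac inequality in \cite{DELV}.

In the notation of the Appendix, let $R:=\mathrm i\sigma_r\sgn K$. This unitary operator in $\mathsf L^2(\mathbb R^3,\mathbb C^2)$ acts only on the angular and spin variables, and $R^*KR=-K$. Let $\mathfrak C$ be the span of the products of radial functions from $C_0^\infty(0,\infty)$ with eigenfunctions of $K$. It is invariant under $R$ and dense in $\mathsf H^1$. The inequality $K(K+1)\leqslant3K(K-1)+2$ and Hardy's inequality give, for $\varphi\in\mathfrak C$,
\begin{align*}
 \|\nabla R\varphi\|^2&=\|\partial_r\varphi\|^2+\langle\varphi,r^{-2}K(K+1)\varphi\rangle\\
 &\leqslant3\|\nabla\varphi\|^2+2\|r^{-1}\varphi\|^2\leqslant11\|\nabla\varphi\|^2.
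\end{align*}
So $R$ is bounded in $\mathsf H^1$ and, by interpolation, in $\mathsf H^{1/2}$. Hence
\[
 \mathfrak L:=\big\{(\varphi,R\varphi):\varphi\in\mathsf H^{1/2}(\mathbb R^3,\mathbb C^2)\big\}
\]
is a closed subspace of $\mathfrak D$ with $T_+\mathfrak L=T_+\mathfrak D$.

Let $x=(\varphi,R\varphi)$ with $\varphi\in\mathfrak C$. The mass terms in $h_0[x]$ cancel. The operator $\partial_r+1/r$ is skew-symmetric and commutes with $\sgn K$. Thus \eqref{polar} and $|K|\geqslant1$ yield
\[
 h_0[x]=2\re\langle R\varphi,-\mathrm i\boldsymbol\sigma\cdot\nabla\varphi\rangle
 =2\langle\varphi,r^{-1}|K|\varphi\rangle\geqslant\|r^{-1/2}x\|^2\geqslant-v[x].
\]
By Kato's inequality $r^{-1}\leqslant\frac\pi2\sqrt{-\Delta}$, the form $v$ is continuous on $\mathfrak D$. By density, $h_0\geqslant h_0+v\geqslant0$ on $\mathfrak L$.

The last equality in \eqref{L} follows by a standard argument from the theory of Krein spaces (cf.\ \cite{Bognar}). Give $\mathfrak D$ the Hilbert norm $\|x\|_*:=\big\||H_0|^{1/2}x\big\|$, so that $h_0[x]=\|P_+x\|_*^2-\|P_-x\|_*^2$. On $\mathfrak L$ we have $\|x\|_*^2\leqslant2\|P_+x\|_*^2$, so $P_+\mathfrak L$ is closed in $\mathfrak D$. Suppose that $e\in P_+\mathfrak D$ is orthogonal to $P_+\mathfrak L$ in $\mathfrak D$, that is, $h_0[e,x]=0$ for all $x\in\mathfrak L$. Write $e=x+y$ with $x\in\mathfrak L$ and $y\in T_-\mathfrak D$. Then
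\[
 0\geqslant h_0[y]=h_0[e]+h_0[x]\geqslant\|e\|_*^2,
\]
so $e=0$. This proves \eqref{L} and Theorem~\ref{Dirac}.\qed

\section*{Appendix: the free Dirac operator}

With the vector $\boldsymbol\sigma$ of Pauli matrices,
\[
 H_0=\begin{pmatrix}1&-\mathrm i\boldsymbol\sigma\cdot\nabla\\-\mathrm i\boldsymbol\sigma\cdot\nabla&-1\end{pmatrix},\qquad D(H_0)=\mathsf H^1(\mathbb R^3,\mathbb C^4),
\]
and $|H_0|=\sqrt{1-\Delta}$. Put $r:=|\mathbf r|$, $\sigma_r:=\boldsymbol\sigma\cdot\mathbf r/r$, $\mathbf L:=-\mathrm i\,\mathbf r\times\nabla$ and $K:=1+\boldsymbol\sigma\cdot\mathbf L$. We use the following standard facts; see \cite[Section~4.6]{Thaller}. The space $\mathsf L^2(S^2,\mathbb C^2)$ has an orthonormal basis of smooth eigenfunctions of $K$, whose eigenvalues are the non-zero integers. Moreover, $\sigma_r^2=1$, $\sigma_rK=-K\sigma_r$, $\mathbf L^2=K(K-1)$ and
\begin{equation}\label{polar}\tag{A.1}
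 \boldsymbol\sigma\cdot\nabla=\sigma_r\Big(\partial_r+\frac1r-\frac Kr\Big).
\end{equation}

\begin{thebibliography}{99}

\bibitem{Bognar} J.~Bogn\'ar, \emph{Indefinite Inner Product Spaces}, Springer, 1974.

\bibitem{DD} S.~N. Datta and G.~Devaiah, The minimax technique in relativistic Hartree--Fock calculations, \emph{Pramana} 30 (1988), 387--405.

\bibitem{DELV} J.~Dolbeault, M.~J. Esteban, M.~Loss and L.~Vega, An analytical proof of Hardy-like inequalities related to the Dirac operator, \emph{J. Funct. Anal.} 216 (2004), 1--21.

\bibitem{DES} J.~Dolbeault, M.~J. Esteban and E.~S\'er\'e, On the eigenvalues of operators with gaps. Application to Dirac operators, \emph{J. Funct. Anal.} 174 (2000), 208--226.

\bibitem{DEScor} J.~Dolbeault, M.~J. Esteban and E.~S\'er\'e, Corrigendum to \cite{DES}, \emph{J. Funct. Anal.} 284 (2023), 109651.

\bibitem{DES23} J.~Dolbeault, M.~J. Esteban and E.~S\'er\'e, Distinguished self-adjoint extension and eigenvalues of operators with gaps. Application to Dirac--Coulomb operators, \emph{J. Spectr. Theory} 13 (2023); arXiv:2206.11679.

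\bibitem{ELS} M.~J. Esteban, M.~Lewin and E.~S\'er\'e, Domains for Dirac--Coulomb min-max levels, \emph{Rev. Mat. Iberoam.} 35 (2019), 877--924.

\bibitem{ES} M.~J. Esteban and E.~S\'er\'e, Existence and multiplicity of solutions for linear and nonlinear Dirac problems, in \emph{Partial Differential Equations and Their Applications}, CRM Proc. Lecture Notes 12, Amer. Math. Soc., 1997, 107--118.

\bibitem{GLS} M.~Griesemer, R.~T. Lewis and H.~Siedentop, A minimax principle for eigenvalues in spectral gaps: Dirac operators with Coulomb potentials, \emph{Doc. Math.} 4 (1999), 275--283.

\bibitem{GS} M.~Griesemer and H.~Siedentop, A minimax principle for the eigenvalues in spectral gaps, \emph{J. London Math. Soc.} (2) 60 (1999), 490--500.

\bibitem{MM} S.~Morozov and D.~M\"uller, On the minimax principle for Coulomb--Dirac operators, \emph{Math. Z.} 280 (2015), 733--747; arXiv:1401.5916. Theorem numbers refer to the preprint of January 2014.

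\bibitem{Mueller} D.~M\"uller, Minimax principles, Hardy--Dirac inequalities and operator cores for two and three dimensional Coulomb--Dirac operators, \emph{Doc. Math.} 21 (2016); arXiv:1603.01557.

\bibitem{Nenciu} G.~Nenciu, Self-adjointness and invariance of the essential spectrum for Dirac operators defined as quadratic forms, \emph{Comm. Math. Phys.} 48 (1976), 235--247.

\bibitem{SST} L.~Schimmer, J.~P. Solovej and S.~Tokus, Friedrichs extension and min-max principle for operators with a gap, \emph{Ann. Henri Poincar\'e} 21 (2020), 327--357; arXiv:1806.05206.

\bibitem{Seelmann} A.~Seelmann, On a minimax principle in spectral gaps, \emph{Complex Anal. Oper. Theory} 16 (2022), article 29.

\bibitem{Talman} J.~D. Talman, Minimax principle for the Dirac equation, \emph{Phys. Rev. Lett.} 57 (1986), 1091--1094.

\bibitem{Thaller} B.~Thaller, \emph{The Dirac Equation}, Springer, 1992.

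\bibitem{ZM} S.~Zimmermann and U.~Mertins, Variational bounds to eigenvalues of self-adjoint eigenvalue problems with arbitrary spectrum, \emph{Z. Anal. Anwendungen} 14 (1995), 327--345.

\end{thebibliography}

\end{document}
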